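# Optimal detector cost of heralded photon-pair sources based on spontaneous parametric down-conversion

Claude

*Autonomous unpublished manuscript*

## Abstract

The minimum detector cost of a heralded photon pair is determined at high fidelity over all sources built from Gaussian optics, feed-forward and photon counters of efficiency $\eta$. At infidelity $\varepsilon\to0$, the number of detector uses plus counted photons per delivered pair is shown to be $[8+o(1)](1-\eta)/(\eta\varepsilon)$ at best. The lower bound allows any squeezing, interferometer, displacement, homodyne measurement and adaptive strategy. It is attained by double-heralding with a stopping rule, whereas the uniformly pumped arrays that were previously the most efficient designs have a coefficient of at least $13.4$. For arrays of fixed size, a graded pump profile is introduced that reaches any heralding probability below one with fewer than $22(1-\eta)/(\eta\varepsilon)$ sources as $\varepsilon\to0$. With uniform pumping this coefficient diverges as the source becomes deterministic. The lower bound extends to Bell pairs and to every pure non-Gaussian target with finite photon-number variance.

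## I. Introduction

Quantum networks need photon pairs that arrive with high probability and high fidelity. Spontaneous parametric down-conversion (SPDC) can supply them if many weakly pumped sources are heralded and multiplexed. The pumps must be weak because a detector that misses a photon mistakes a multi-pair emission for a single pair. Detector loss therefore sets the size of the multiplexer.

Several recent designs reduce this size. Cascaded SPDC [1] and zero-added-loss multiplexing (ZALM) [2] herald a pair by a local entanglement swap, and a ZALM source has been demonstrated [3]. Cross-island heralding [4] combines heralds from different spectral modes. Chahine *et al.* [5] showed that the swap can be replaced by two independent heralds from two-mode squeezed vacuum (TMSV) sources. They compared a family of $M$-mode variants and found that $M=1$ needs the fewest sources and detectors for a given rate and fidelity. That comparison covers one family of uniformly pumped circuits. It leaves open whether other pump settings do better, and whether interference, inline squeezing or distillation could change the scaling.

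In this work we answer both questions. Throughout, $\varepsilon=1-F$ is the infidelity averaged over heralded outputs, $\eta_h$ is the heralding probability, and

$$\ell=\frac{1-\eta}{\eta},\qquad 0<\eta<1. \tag{1}$$

First, we show that unequal pumping reduces the number of sources found in [5], by a factor that is unbounded as $\eta_h\to1$. Second, we prove a lower bound for every adaptive Gaussian protocol with lossy detectors. It fixes the optimal cost of a pair at $8\ell/\varepsilon$, including the leading constant.

Spatial and temporal multiplexing go back to [6,7]. Unequal pumps were used in [8,9] to offset unequal switching losses, whereas here they reduce the multi-pair error. The rate–fidelity trade-off of directly heralded SPDC was derived in [10], and [11] limits the improvement of lossy photons by linear optics. Recent work maximizes heralding probabilities over multimode Gaussian circuits [12] and bounds state preparation through Wigner negativity [13] or majorization [14]. General purification bounds grow as $\log(1/\varepsilon)$ [15]. To our knowledge, none of these gives a $1/\varepsilon$ bound on the detector cost of arbitrary adaptive circuits.

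Section II reviews double-heralding and presents the improved sources. Section III states the lower bound and its consequences. The bound is proved in Appendices A–D.

## II. Heralding photon pairs with fewer detections

### A. Uniformly pumped double-heralded arrays

In this section the detectors resolve photon number and have no dark counts, and the idler photons are switched and stored without loss. These are the assumptions behind the corresponding multiplexing estimates of [5].

For a TMSV source with mean photon number $\mu$ per mode, put $\nu=\eta\mu/(1+\eta\mu)$. The $M=1$ formulas of [5] give the probability $p$ of exactly one count, and the resulting fidelity $f$ of the idler with $|1\rangle$, as

$$p=\nu(1-\nu),\qquad f=(1+\ell\nu)^{-2}\ge 1-2\ell\nu. \tag{2}$$

Two heralded idlers form the anti-correlated pair $|1,1\rangle$. Up to linear optics, this is also the state produced by swap-heralded sources [5].

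We write $\simeq$ for a ratio that tends to one as $\varepsilon\to0$ at fixed $\eta$ and $\eta_h$. With $N$ equal sources, $\varepsilon\simeq4\ell\nu$ and the number of heralds becomes Poissonian. The *complete* configuration may combine any two sources, and needs

$$N\simeq 4\Lambda\,\frac{\ell}{\varepsilon},\qquad \eta_h=1-(1+\Lambda)e^{-\Lambda}. \tag{3}$$

The *bipartite* configuration used for ZALM takes one photon from each half of the array, and needs

$$N\simeq 8\Lambda'\,\frac{\ell}{\varepsilon},\qquad \sqrt{\eta_h}=1-e^{-\Lambda'}. \tag{4}$$

The $M$-mode variants multiply the total number of sources and detectors by $(M+1)/2$, with $M=2$ corresponding to swap-heralding. Both (3) and (4) diverge as $\eta_h\to1$.

### B. Double-heralded arrays with graded pumping

We now give the sources different pump strengths and always select the weakest ones that heralded. Most pairs then come from weak sources, and the strong sources serve as a reserve.

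Let $\theta$ be a smooth increasing function on $[0,1]$ with $\theta(0)=0$ and $\theta(1)=\Lambda$. Set $\nu_j=\theta'(j/N)/N$, and in the complete configuration select the two heralded sources of lowest index.

A sum of independent Bernoulli variables is within $\sum_jp_j^2$ of a Poisson variable in total variation [16]. Up to $O(1/N)$, the numbers of heralds before and after source $j$ are therefore Poissonian, with means $\theta$ and $\Lambda-\theta$ at $\theta=\theta(j/N)$. A herald at $j$ is used if it is the first and another follows, or if it is the second. This has limiting probability

$$q(\theta)=e^{-\theta}\big(1-e^{-(\Lambda-\theta)}\big)+\theta e^{-\theta}=(1+\theta)e^{-\theta}-e^{-\Lambda}. \tag{5}$$

The heralding probability is still given by (3). Each selected source adds $2\ell\nu_j+O(N^{-2})$ to the infidelity, so

$$\varepsilon\,\eta_h=\frac{2\ell}{N}\int_0^1\theta'(t)^2\,q(\theta(t))\,dt+O(N^{-2}). \tag{6}$$

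By the Cauchy–Schwarz inequality, the integral is at least $J^2$, where $J=\int_0^\Lambda\sqrt{q(\theta)}\,d\theta$. Equality holds for the profile $\theta'=J/\sqrt{q(\theta)}$, which is smooth because $q>0$ on $[0,\Lambda]$. This profile gives

$$N\simeq\frac{2J^2}{\eta_h}\,\frac{\ell}{\varepsilon}. \tag{7}$$

Constant $\theta'$ recovers (3). Since $q$ is not constant, (7) is strictly smaller than (3) for every $\eta_h$.

Dropping $e^{-\Lambda}$ from (5) and integrating by parts gives

$$J\le 2-2\sqrt{1-\eta_h}+\sqrt{2\pi e}\,\Big[\operatorname{erf}\sqrt{\tfrac{1+\Lambda}{2}}-\operatorname{erf}\sqrt{\tfrac12}\Big]. \tag{8}$$

Both sides tend to $3.311\ldots$ as $\eta_h\to1$, so the coefficient in (7) tends to $21.93$. Any heralding probability below one can thus be met or exceeded with $N<22\ell/\varepsilon$, once $\varepsilon$ is small enough.

For each half of a bipartite array, the same argument applies with $q=e^{-\theta}$ and $J=2(1-e^{-\Lambda'/2})$. The result is

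$$N\simeq 32\tanh(\Lambda'/4)\,\frac{\ell}{\varepsilon}. \tag{9}$$

**Table I.** Limiting value of $N\varepsilon/\ell$, where $N$ is the total number of detectors.

| Configuration | $\eta_h=0.9$ | $0.99$ | $0.999$ | $\to1$ |
|---|---|---|---|---|
| Swap-heralded, bipartite [4,5] | 35.6 | 63.5 | 91.2 | $\infty$ |
| Double-heralded, bipartite [5] | 23.8 | 42.4 | 60.8 | $\infty$ |
| Double-heralded, complete [5] | 15.6 | 26.6 | 36.9 | $\infty$ |
| Graded, bipartite, Eq. (9) | 20.2 | 27.8 | 30.6 | 32 |
| Graded, complete, Eqs. (7), (8) | $<14.7$ | $<19.3$ | $<21.1$ | 21.93 |
| Lower bound, Eq. (16) | 7.2 | 7.9 | 7.99 | 8 |

The bipartite case also has an explicit design at finite size. With $n=N/2$, choose $p_j=2/m_j$, where $m_j=n+8-j$ and $j=1,\dots,n$. The product $\prod_i(1-p_i)$ telescopes, so source $j$ is the first to herald in its half with probability $2(m_j-1)/[(n+6)(n+7)]$.

Because $m_j\ge8$, the smaller root of $\nu(1-\nu)=p_j$ satisfies $\nu_j\le2/(m_j-4)$. Hence

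$$\sum_j(m_j-1)\nu_j\le 2n+6\ln(1+n/3).$$

Applying (2) to both halves gives

$$\eta_h=\Big[1-\frac{42}{(n+6)(n+7)}\Big]^2,\qquad \varepsilon\le16\ell\,\frac{n+3\ln(1+n/3)}{n(n+13)}. \tag{10}$$

About $32\ell/\varepsilon$ sources therefore give a failure probability of order $\varepsilon^2$. A uniform array needs of order $(\ell/\varepsilon)\ln(1/\varepsilon)$ sources for the same performance.

For example, at $\eta=0.9$ the choice $n=178$ gives $F>0.99$ and $\eta_h=0.9975$ with 356 sources. The uniform bipartite array needs 600 sources for these values.

The gain concerns the average fidelity. The occasional pair from a strong source is noisier than average, and the herald identifies it.

### C. Sequential double-heralding

If the resource is the number of detector uses, one can pump sources one after another and stop at the $k$th herald, as in temporal multiplexing [7]. The case $k=2$ produces a pair. The procedure succeeds with probability one after $\bar D=k/p$ detections on average. By Wald's identity, the mean number of counted photons is $\bar n=\eta\mu\bar D$.

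For $\varepsilon<2k\ell$, take $\nu=\varepsilon/(2k\ell)$. Then $f^k\ge1-\varepsilon$ by (2), and

$$\bar D+\bar n=\frac{k}{\nu(1-\nu)^2}=\frac{2k^2\ell}{\varepsilon}\Big(1-\frac{\varepsilon}{2k\ell}\Big)^{-2}. \tag{11}$$

A pair thus costs about $8\ell/\varepsilon$. A uniform array delivering at most one pair per pulse spends $N/\eta_h$ detections per pair. By (3), its coefficient is at least $\min_\Lambda4\Lambda/\eta_h\approx13.4$. We now show that the coefficient in (11) cannot be improved.

## III. Rate and fidelity of arbitrary Gaussian sources with lossy detectors

### A. Gaussian heralding protocols

A protocol starts from the vacuum. A classical controller, which may be randomized, chooses each step using all earlier outcomes. Three kinds of step are allowed:

1. Add vacuum modes or apply any Gaussian unitary.
2. Measure a mode by ideal homodyne or heterodyne detection, or discard it.
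3. Perform a *detection*. A mode is mixed with vacuum on a beam-splitter of transmissivity $\eta$, and the reflected light is lost. The transmitted mode is measured destructively, by photon counting or by any other measurement with countably many outcomes.

A run that accepts does so after finitely many steps and delivers a fixed number of output modes. Let $\eta_h>0$ be the probability of acceptance. Let $\bar D$ be the expected number of detections per run, and $\bar n$ the expected number of photons transmitted to them. Both include rejected runs. Steps 1 and 2 cost nothing.

The model includes offline and inline SPDC of any gain, switching, storage and multistage distillation. Further losses are instances of steps 1 and 2. Dark counts and partial photon number resolution are choices of the measurement in step 3. In particular, all the sources of [5] are covered.

### B. Minimum detector cost of a heralded pair

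**Theorem.** *Suppose that the accepted output of a protocol has fidelity at least $1-\varepsilon$ with $|1\rangle^{\otimes k}$. If $0<\varepsilon\le1/5$, then*

$$\frac{\bar D+\bar n}{\eta_h}\ \ge\ \frac{2k^2\ell}{\varepsilon}\,(1-5\varepsilon)^2. \tag{12}$$

*If $0<\varepsilon\le(1-\eta)/5$, then regardless of the number of photons used,*

$$\frac{\bar D}{\eta_h}\ \ge\ (1-\eta)\,\frac{2k^2\ell}{\varepsilon}\Big(1-\frac{5\varepsilon}{1-\eta}\Big)^2. \tag{13}$$

The idea of the proof is as follows. The amplitudes of a pure Gaussian state obey a quadratic identity. It expresses the squared amplitude of the correct output as a sum, over detectors, of products of two amplitudes for wrong outputs.

In the first factor the detector receives one photon more than it reports. This happens whenever a photon is missed, so the infidelity limits the total weight of these factors. In the second factor the detector receives one photon fewer than it reports. These factors describe the same protocol supplied with a false count, so normalization limits their weight to about one per detection. The Cauchy–Schwarz inequality then bounds $\varepsilon\bar D$ from below. Appendices A–C give the complete argument, with all orders of emission and loss included.

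Let $C(\varepsilon)$ be the infimum of $(\bar D+\bar n)/\eta_h$ over protocols that produce $|1,1\rangle$ with infidelity at most $\varepsilon$. For $\varepsilon<\min(1/5,4\ell)$, Eqs. (11) and (12) give

$$\frac{8\ell}{\varepsilon}(1-5\varepsilon)^2\ \le\ C(\varepsilon)\ \le\ \frac{8\ell}{\varepsilon}\Big(1-\frac{\varepsilon}{4\ell}\Big)^{-2}. \tag{14}$$

The main result follows:

$$\lim_{\varepsilon\to0}\varepsilon\,C(\varepsilon)=\frac{8(1-\eta)}{\eta}. \tag{15}$$

The bounds are already close at practical parameters. For $\eta=0.9$ and $F=0.99$, the optimum lies between 80 and 93.1. The operating points quoted in [5] for these parameters are 44 sources at $\eta_h=0.25$ and 75 sources at $\eta_h=0.5$. They spend 176 and 150 detections per pair.

### C. Arrays of fixed size

A device with at most $N$ detections per pulse has $\bar D\le N$. Suppose it counts $o(1/\varepsilon)$ photons per pulse, as do all the arrays of Sec. II. Then (12) requires

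$$N\ge[8-o(1)]\,\eta_h\,\frac{\ell}{\varepsilon}. \tag{16}$$

In the quasi-deterministic limit, the graded array is within a factor $2.75$ of this bound. The ratio for uniform arrays diverges.

The gap closes when one array serves many outputs. A uniform array that selects $k$ heralded photons needs $N\simeq2k\Lambda\ell/\varepsilon$. With $\Lambda=k+k^{2/3}$, Chebyshev's inequality gives $\eta_h\to1$ as $k\to\infty$. The ratio of $N$ to the bound from (12) then tends to one, with $\varepsilon\to0$ taken first.

### D. Heralded Bell pairs and other targets

Let $|T\rangle$ be a pure state of the output modes $z_1,\dots,z_m$ with finite photon-number variance. For $u,\tilde u\perp T$, define the antisymmetric form

$$\omega(u,\tilde u)=\sum_{i=1}^m\Big[\langle u|z_i^\dagger|T\rangle\langle\tilde u|z_i|T\rangle-\langle u|z_i|T\rangle\langle\tilde u|z_i^\dagger|T\rangle\Big]. \tag{17}$$

Let $\Omega(T)$ be half the sum of its singular values. Appendix D shows that $\Omega(T)>0$ whenever $T$ is non-Gaussian, and that

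$$\frac{\bar D+\bar n}{\eta_h}\ge\frac{\Omega(T)^2\,\ell}{\varepsilon}\,\big[1-O(\sqrt\varepsilon)\big]. \tag{18}$$

The same bound multiplied by $1-\eta$ holds for $\bar D/\eta_h$. The implied constants depend only on $T$ and $\eta$. Hence no such target can be heralded with $o(1/\varepsilon)$ lossy detections per success.

For a dual-rail Bell pair, the eight vectors $z_iT$ and $z_i^\dagger T$ are orthogonal to one another and to $T$. Their squared norms are $1/2$ and $3/2$, respectively, so $\Omega=4\sqrt{3/4}=2\sqrt3$. A heralded Bell pair therefore costs at least $[12-o(1)]\ell/\varepsilon$, strictly more than an anti-correlated pair. We do not claim that this value is attained.

## IV. Conclusion

The optimal cost of a heralded anti-correlated pair from Gaussian optics and lossy detectors was found to be $8(1-\eta)/(\eta\varepsilon)$ to leading order. The optimum is taken over all adaptive protocols, and sequential double-heralding attains it. For fixed arrays, graded pumping uses fewer sources than the best configuration of [5] at every heralding probability, and it removes the divergence of that configuration in the deterministic limit.

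Two gaps remain. For a fixed array delivering one pair almost deterministically, the optimal coefficient is only confined to the range from 8 to 21.93. If counted photons are free of charge, (13) fixes the $1/\varepsilon$ scaling but leaves a factor $1-\eta$ undetermined.

The bounds concern the state leaving the source, with vacuum counted as an error. Fidelities conditioned on successful loading at the receivers [17] require a separate analysis.

## Appendix A: A symmetry of pure Gaussian states

Let $\Psi$ be a pure Gaussian vector, not necessarily normalized, on modes $c_l$. Its Bargmann function is the exponential of a quadratic polynomial. Therefore

$$c_l\Psi=\Big(\sum_{l'}K_{ll'}c_{l'}^\dagger+\beta_l\Big)\Psi$$

with $K$ symmetric.

Let $\xi$ and $\tilde\xi$ be bounded linear functionals that vanish on $\Psi$. The terms $\beta_l$ then drop out, and the symmetry of $K$ gives

$$\sum_l\Big[\xi(c_l^\dagger\Psi)\,\tilde\xi(c_l\Psi)-\xi(c_l\Psi)\,\tilde\xi(c_l^\dagger\Psi)\Big]=0. \tag{A1}$$

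This is a form of the known invariance of copies of a Gaussian state under beam-splitters; see, for example, [18].

## Appendix B: Derivation of the loss inequalities

Fix a target $T$ and put $Q=1-|T\rangle\langle T|$. Let $U=\{u_1,\tilde u_1,u_2,\tilde u_2,\dots\}$ be a finite orthonormal set orthogonal to $T$. We assume that $T$ and the elements of $U$ lie in the domains of all $z_i$ and $z_i^\dagger$.

### 1. Records

Replace each discarded mode by a heterodyne measurement, and refine each detection into rank-one elements $|s\rangle\langle s|$. The controller ignores the extra outcomes, so the performance is unchanged.

A record $\tau$ lists all random choices and outcomes. We write $\int d\tau$ for summation and integration over accepted records.

Consider a record with $D$ detections. Let $y_a$ and $e_a$ be the transmitted and lost modes of detection $a$. No later step touches these modes, so the projections onto the outcomes $s=(s_1,\dots,s_D)$ can be postponed. The unnormalized state of the output and lost modes is then

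$$\varphi=\langle s|\Psi\rangle.$$

Here $\Psi$ is the pure Gaussian vector on $(z,y,e)$ produced by the Gaussian operations and Gaussian outcomes listed in $\tau$. By hypothesis,

$$\int d\tau\,\|\varphi\|^2=\eta_h,\qquad\int d\tau\,\|Q\varphi\|^2\le\varepsilon\eta_h. \tag{B1}$$

The unused input of each loss beam-splitter is in vacuum. Thus

$$v_a\Psi=0,\qquad v_a=\sqrt{1-\eta}\,y_a-\sqrt\eta\,e_a. \tag{B2}$$

As in lossy metrology [19], this relation lets us move operators onto the lost light.

Define $g_a=\langle s|y_a^\dagger|\Psi\rangle$ and $h_a=\langle s|v_a^\dagger|\Psi\rangle$. We claim that

$$\int d\tau\sum_a\|g_a\|^2\le\bar D+\bar n,\qquad\int d\tau\sum_a\|h_a\|^2\le\bar D. \tag{B3}$$

To see this, fix $a$ and the record up to the $a$th loss beam-splitter. Let $\psi$ be the unnormalized state just after that beam-splitter. Then $g_a$ is the vector that the rest of the protocol produces from $y_a^\dagger\psi$ in place of $\psi$.

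The rest of the protocol does not increase the trace. All accepted continuations together therefore contribute at most

$$\|y_a^\dagger\psi\|^2=\|\psi\|^2+\|y_a\psi\|^2.$$

Summing over earlier records and over $a$ gives the first bound. The second follows in the same way from $\|v_a^\dagger\psi\|=\|\psi\|$.

### 2. Conditioning on the lost light

We use the Bargmann representation for the lost modes, in which $e_a=\partial/\partial\zeta_a$ and $e_a^\dagger=\zeta_a$. Then $\varphi(\zeta)$, $g_a(\zeta)$ and $h_a(\zeta)$ are entire functions on $\mathbb C^D$ with values in the output space.

Let $B_t$ be complex Brownian motion with $\mathbb E|B_{t,a}|^2=t$. Then $\|\varphi\|^2=\mathbb E\|\varphi(B_1)\|^2$, as in [20]. We reveal this variable gradually, in the manner of stochastic localization [21]. Physically, a growing fraction $t$ of the lost light is heterodyned.

For $0<t<1$ and $x\in\mathbb C^D$, let $\langle\cdot\rangle$ denote the average over

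$$\zeta=x+\sqrt{1-t}\,\zeta',$$

where $\zeta'$ is a standard complex Gaussian vector. The bound $\|\varphi(\zeta)\|\le\|\varphi\|e^{|\zeta|^2/2}$, and its analogues for $g_a$ and $h_a$, make the averages below finite and smooth in $(t,x)$.

Put $\alpha(\zeta)=\langle T|\varphi(\zeta)\rangle$. Records with $\alpha\equiv0$ contribute nothing to the fidelity and are omitted. For the others, $w=\langle|\alpha|^2\rangle$ is positive. Define

$$\Phi=\frac{\langle\bar\alpha\varphi\rangle}{w},\qquad G_a=\frac{\langle\bar\alpha g_a\rangle}{w},\qquad H_a=\frac{\langle\bar\alpha h_a\rangle}{w}. \tag{B4}$$

Since $\langle T|\Phi\rangle=1$, we can write $\Phi=T+r$ with $r\perp T$. Set $\rho=\|r\|$ and $o_u=\langle u|\Phi\rangle$ for $u\in U$.

For a nonnegative function $X(\tau,t,x)$, define

$$\mathcal M[X]=\int d\tau\int_0^1dt\ \mathbb E\big[(wX)(t,B_t)\big].$$

Averaging $\langle\cdot\rangle$ over $x=B_t$ gives the average over $\zeta=B_1$. The Cauchy–Schwarz inequality gives $w\rho^2\le\langle\|Q\varphi\|^2\rangle$ and $w\|G_a\|^2\le\langle\|g_a\|^2\rangle$, and likewise for $H_a$. With (B1) and (B3), we obtain

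$$(1-\varepsilon)\eta_h\le\mathcal M[1]\le\eta_h,\qquad\mathcal M[\rho^2]\le\varepsilon\eta_h, \tag{B5}$$

$$\mathcal M\Big[\sum_a\|G_a\|^2\Big]\le\bar D+\bar n,\qquad\mathcal M\Big[\sum_a\|H_a\|^2\Big]\le\bar D. \tag{B6}$$

Let $\partial_a=\partial/\partial x_a$ and $\bar\partial_a=\partial/\partial\bar x_a$. Write $\partial o$ and $\bar\partial o$ for the arrays with entries $\partial_ao_u$ and $\bar\partial_ao_u$, and $|\cdot|$ for the Euclidean norm of an array. The infidelity also controls these derivatives:

$$\mathcal M\big[|\partial o|^2+|\bar\partial o|^2\big]\le\varepsilon\eta_h. \tag{B7}$$

To prove this, fix $u$ and put $R=\big\langle|\langle u|\varphi\rangle|^2\big\rangle$. The operator $\mathcal L=\partial_t+\sum_a\partial_a\bar\partial_a$ annihilates each of the Gaussian averages $w$, $wo_u$ and $R$. The product rule then gives

$$\mathcal L\big(w|o_u|^2\big)=w\sum_a\big(|\partial_ao_u|^2+|\bar\partial_ao_u|^2\big)=:S.$$

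Also $w|o_u|^2\le R$, by the Cauchy–Schwarz inequality. By Itô's formula, for any $t_0>0$ the process

$$\big(R-w|o_u|^2\big)(t,B_t)+\int_{t_0}^tS(t',B_{t'})\,dt'$$

is a nonnegative local martingale on $[t_0,1)$. It is therefore a supermartingale, and

$$\mathbb E\int_{t_0}^1S\,dt\le\mathbb E\,R(t_0,B_{t_0})=\|\langle u|\varphi\rangle\|^2.$$

Letting $t_0\to0$, summing over $u\in U$ and using (B1) proves (B7).

### 3. Applying the Gaussian symmetry

Fix $(\tau,t,x)$ and substitute $\zeta=x+\sqrt{1-t}\,\zeta'$ in the Bargmann function of $\Psi$. The result is again the exponential of a quadratic polynomial, and it is normalizable by the growth bound above. It is thus a Gaussian vector $\Psi'$ on modes $(z,y,e')$, where $e'$ has Bargmann variable $\zeta'$.

For $u\in U$, define a functional $L_u$ on the output space and a functional $\xi_u$ on the space of $(z,y,e')$:

$$L_u=\langle u|-o_u\langle T|,\qquad\xi_u(\Theta)=\Big\langle\bar\alpha(\zeta)\,L_u\big(\langle s|\Theta\rangle(\zeta')\big)\Big\rangle.$$

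Both are bounded, and $\xi_u(\Psi')=wL_u(\Phi)=0$. The values needed in (A1) are:

| Mode $c$ | $\xi_u(c\Psi')/w$ | $\xi_u(c^\dagger\Psi')/w$ |
|---|---|---|
| $z_i$ | $L_u(z_i\Phi)$ | $L_u(z_i^\dagger\Phi)$ |
| $e'_a$ | $\sqrt{1-t}\,\partial_ao_u$ | $\sqrt{1-t}\,\bar\partial_ao_u$ |
| $y_a$ | $\ell^{-1/2}\,\partial_ao_u$ | $L_u(G_a)$ |

The first row and the last entry follow from (B4), with $z_i$ and $z_i^\dagger$ acting to the left on $u$ and $T$.

For the second row, $\varphi$ is holomorphic and $\bar\alpha$ is antiholomorphic. Hence

$$\langle\bar\alpha\,L_u(\partial_a\varphi)\rangle=\partial_a(wo_u)-o_u\partial_aw=w\,\partial_ao_u,$$

and similarly $\langle(\bar\partial_a\bar\alpha)L_u(\varphi)\rangle=w\,\bar\partial_ao_u$. The operator $e'_a$ acts as $\sqrt{1-t}\,\partial_a$. The operator $e_a'^\dagger$ multiplies by $\zeta_a'$, and Gaussian integration by parts turns this into $\sqrt{1-t}\,\bar\partial_a$ acting on $\bar\alpha$.

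The remaining entry follows from (B2), which states that $y_a\Psi=\ell^{-1/2}\partial\Psi/\partial\zeta_a$.

Now apply (A1) to $\xi_{u_j}$ and $\xi_{\tilde u_j}$, divide by $w^2$, and sum over $j$. The output modes contribute

$$Z(\Phi)=\sum_{i,j}\Big[L_{u_j}(z_i^\dagger\Phi)\,L_{\tilde u_j}(z_i\Phi)-L_{u_j}(z_i\Phi)\,L_{\tilde u_j}(z_i^\dagger\Phi)\Big]. \tag{B8}$$

For arrays $X$ and $Y$ indexed by $(a,u)$, put

$$\{X,Y\}=\sum_{a,j}\big(X_{a,u_j}Y_{a,\tilde u_j}-X_{a,\tilde u_j}Y_{a,u_j}\big),$$

so that $|\{X,Y\}|\le|X||Y|$. Let $LG$ be the array with entries $L_u(G_a)$. The identity reads

$$Z+\ell^{-1/2}\{LG,\partial o\}+(1-t)\{\bar\partial o,\partial o\}=0. \tag{B9}$$

A second form follows from $h_a=\sqrt{1-\eta}\,g_a-\sqrt\eta\,\zeta_a\varphi$. Since $L_u(\Phi)=0$, the same integration by parts gives

$$\langle\bar\alpha\,\zeta_aL_u(\varphi)\rangle=(1-t)\,w\,\bar\partial_ao_u.$$

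Thus $LG=(1-\eta)^{-1/2}LH+\ell^{-1/2}(1-t)\bar\partial o$. Using $1+1/\ell=1/(1-\eta)$, Eq. (B9) becomes

$$Z+\frac{\{LH,\partial o\}}{\sqrt{\ell(1-\eta)}}+\frac{1-t}{1-\eta}\{\bar\partial o,\partial o\}=0. \tag{B10}$$

### 4. The inequalities

The map $G\mapsto(L_uG)_{u\in U}$ has squared norm $1+\sum_u|o_u|^2\le1+\rho^2$. Dividing (B9) by $\sqrt{1+\rho^2}$ therefore gives

$$\frac{|Z|}{\sqrt{1+\rho^2}}\le\ell^{-1/2}\Big(\sum_a\|G_a\|^2\Big)^{1/2}|\partial o|+\frac{|\partial o|^2+|\bar\partial o|^2}{2}.$$

Apply $\mathcal M$, and use the Cauchy–Schwarz inequality with (B6) and (B7):

$$\mathcal M\Big[\frac{|Z|}{\sqrt{1+\rho^2}}\Big]\le\sqrt{\frac{(\bar D+\bar n)\,\varepsilon\eta_h}{\ell}}+\frac{\varepsilon\eta_h}{2}. \tag{B11}$$

The same steps applied to (B10) give

$$\mathcal M\Big[\frac{|Z|}{\sqrt{1+\rho^2}}\Big]\le\sqrt{\frac{\bar D\,\varepsilon\eta_h}{\ell(1-\eta)}}+\frac{\varepsilon\eta_h}{2(1-\eta)}. \tag{B12}$$

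## Appendix C: Evaluation for single photons

Let $T=|1\rangle^{\otimes k}$. Take $u_j$ and $\tilde u_j$ to be the Fock states obtained from $T$ by removing and adding one photon in mode $j$.

We label the Fock amplitudes of $\Phi$ by their differences from $T$:

- $\Phi_j^-$, $\Phi_j^+$ and $\Phi_j^{(3)}$ have zero, two and three photons in mode $j$.
- For $i\ne j$, the amplitude $\Phi_{ij}^{+-}$ has one photon added in mode $i$ and one removed from mode $j$. The amplitudes $\Phi_{ij}^{++}$ and $\Phi_{ij}^{--}$ are defined likewise.

Put

$$X_{ij}=\Phi_{ij}^{--}-\Phi_i^-\Phi_j^-,\qquad Y_{ij}=\Phi_{ij}^{++}-\Phi_i^+\Phi_j^+,\qquad W_{ij}=\Phi_{ij}^{+-}-\Phi_i^+\Phi_j^-.$$

The factors in (B8) are:

| Factor | $i=j$ | $i\ne j$ |
|---|---|---|
| $L_{u_j}(z_i^\dagger\Phi)$ | $-(\Phi_j^-)^2$ | $X_{ij}$ |
| $L_{\tilde u_j}(z_i\Phi)$ | $\sqrt3\,\Phi_j^{(3)}-\sqrt2\,(\Phi_j^+)^2$ | $\sqrt2\,Y_{ij}$ |
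| $L_{u_j}(z_i\Phi)$ | $1-\sqrt2\,\Phi_j^-\Phi_j^+$ | $\sqrt2\,W_{ij}$ |
| $L_{\tilde u_j}(z_i^\dagger\Phi)$ | $\sqrt2-\Phi_j^-\Phi_j^+$ | $W_{ji}$ |

Multiplying out gives

$$Z=-\sqrt2\,k+\sum_j\Big[3\Phi_j^-\Phi_j^+-\sqrt3\,(\Phi_j^-)^2\Phi_j^{(3)}\Big]+\sqrt2\sum_{i\ne j}\big(X_{ij}Y_{ij}-W_{ij}W_{ji}\big). \tag{C1}$$

Let $r_1$, $r_2$ and $r_3$ be the norms of the components of $r$ with amplitudes $\Phi_j^\pm$, $\Phi_{ij}^{\pm\pm}$ (all sign choices) and $\Phi_j^{(3)}$, respectively. Then $r_1^2+r_2^2+r_3^2\le\rho^2$.

The first sum in (C1) has modulus at most $\tfrac32r_1^2+\sqrt3\,r_1^2r_3$. The second has modulus at most

$$\sum_{i<j}\big(|X_{ij}|^2+|Y_{ij}|^2\big)+\sum_{i\ne j}|W_{ij}|^2\le\Big(r_2+\frac{r_1^2}{\sqrt2}\Big)^2.$$

Here we used the triangle inequality and the fact that the subtracted products have total squared norm at most $r_1^4/2$.

Since $\sqrt3\,r_3+2r_2\le\sqrt7\,\rho$, these bounds combine to

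$$|Z+\sqrt2\,k|\le\rho^2\Big(\frac32+\sqrt7\,\rho+\frac{\rho^2}{\sqrt2}\Big).$$

For $\rho^2\le1/3$, the bracket is less than $5/\sqrt2$, so $|Z|\ge\sqrt2\,k\,(1-\tfrac52\rho^2)$. Together with $(1+\rho^2)^{-1/2}\ge1-\rho^2/2$, this gives

$$\frac{|Z|}{\sqrt{1+\rho^2}}\ge\sqrt2\,k\,(1-3\rho^2). \tag{C2}$$

For $\rho^2>1/3$ the right side is negative, so (C2) holds for all $\rho$.

By (B5), the left side of (B11) and (B12) is therefore at least $\sqrt2\,k\,\eta_h(1-4\varepsilon)$. Since $1/2<\sqrt2\,k$, it follows that

$$\sqrt{\frac{(\bar D+\bar n)\varepsilon}{\ell\,\eta_h}}\ge\sqrt2\,k\,(1-5\varepsilon),\qquad\sqrt{\frac{\bar D\,\varepsilon}{\ell(1-\eta)\eta_h}}\ge\sqrt2\,k\Big(1-\frac{5\varepsilon}{1-\eta}\Big).$$

Squaring proves (12) and (13). ∎

## Appendix D: General target states

The form (17) is supported on the finite-dimensional span of the vectors $Qz_iT$ and $Qz_i^\dagger T$. These lie in the domains of the mode operators, because $T$ has finite photon-number variance.

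A complex antisymmetric matrix is unitarily congruent to a direct sum of $2\times2$ antisymmetric blocks and zeros [22]. We can therefore choose orthonormal $u_j,\tilde u_j$ in this span with $\sum_j\omega(u_j,\tilde u_j)=\Omega(T)$. For this choice, $Z(T)=\Omega(T)$.

The function $Z(T+r)$ is a polynomial in finitely many bounded linear functionals of $r$. Hence there is a constant $c_T$ such that

$$\frac{|Z|}{\sqrt{1+\rho^2}}\ge\Omega(T)-c_T\rho$$

for $\rho\le1$. Taking $c_T\ge\Omega(T)$ makes this valid for all $\rho$.

Equation (B5) and the Cauchy–Schwarz inequality give $\mathcal M[\rho]\le\sqrt\varepsilon\,\eta_h$. The left side of (B11) and (B12) is thus at least $\eta_h[(1-\varepsilon)\Omega(T)-c_T\sqrt\varepsilon]$. This proves (18) and its counterpart for $\bar D$.

Finally, suppose that $\Omega(T)=0$. The vectors

$$\big(\langle u|z_i^\dagger|T\rangle,\ \langle u|z_i|T\rangle\big)_{i=1}^m,\qquad u\perp T,$$

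then form an isotropic subspace of $\mathbb C^{2m}$ for the standard symplectic form. Such a subspace has dimension at most $m$. The Gram matrix of the $2m$ vectors $Qz_iT$ and $Qz_i^\dagger T$ therefore has rank at most $m$.

This Gram matrix is congruent to a diagonal matrix with entries $\sigma_i\pm1/2$, where $\sigma_i\ge1/2$ are the symplectic eigenvalues of the covariance matrix of $T$. The rank condition forces $\sigma_i=1/2$ for all $i$. A Gaussian unitary then maps $T$ to a state with zero mean photon number, so $T$ is Gaussian. ∎
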